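\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\newcommand{\calW}{\mathcal W}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of interior $W^{2,p}$ estimates]
{A short proof of the interior $W^{2,p}$ estimates for the linearized
Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a convex function that vanishes on the boundary of a bounded
convex domain in $\R^n$, with $\det D^2\phi$ continuous and pinched between
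two positive constants, and let $\Phi$ be the cofactor matrix of $D^2\phi$.
Guti\'errez and Nguyen proved interior $W^{2,p}$ estimates for the equation
\[
\trace(\Phi D^2u)=f
\]
when $f\in L^q$ and $q>\max\{n,p\}$. We give a short proof, based on an exact
$L^2$ identity for the Hessian of $u$ measured relative to that of $\phi$. It
uses neither the Caffarelli--Guti\'errez Harnack inequality nor contact sets,
and it works in the larger range $q>\max\{2,p\}$.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical roads to $L^p$ estimates for second derivatives of
solutions to elliptic equations. The Calder\'on--Zygmund theory starts from the
identity
\begin{equation}\label{eq:classical}
\int|D^2v|^2\,dx=\int(\Delta v)^2\,dx,\qquad v\in C_c^\infty(\R^n),
\end{equation}
and reaches other exponents by a stopping time argument; see
\cite[Chapter~9]{GiT}. For fully nonlinear equations, where no such identity is
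available, Caffarelli \cite{C1} estimated instead the measure of the sets where
the solution is touched by paraboloids. In a similar way he obtained $W^{2,p}$
estimates for the Monge--Amp\`ere equation with continuous density \cite{C3}.

Our subject is the linearization of that equation. Let $n\ge2$, and call a
convex domain $\Omega\subset\R^n$ \emph{normalized} if
$B_1(0)\subset\Omega\subset B_n(0)$. Given a convex Aleksandrov solution of
$\det D^2\phi=g$ in $\Omega$, consider
\begin{equation}\label{eq:LMA}
\calL_\phi u:=\trace(\Phi D^2u)=f,\qquad \Phi:=(\det D^2\phi)(D^2\phi)^{-1}.
\end{equation}
This equation occurs in affine geometry, in Abreu's equation and in the
semigeostrophic system; see \cite{TW,Le}. Even for $g$ continuous and positive,
it need not be uniformly elliptic. Assuming $0<\lambda\le g\le\Lambda$,
Caffarelli and Guti\'errez \cite{CG} proved a Harnack inequality, and
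Guti\'errez and Tournier \cite{GT} bounded $D^2u$ in $L^p$ for a small $p>0$.
The latter authors conjectured that $p$ can be taken arbitrarily large when $g$
is close enough to one. Guti\'errez and Nguyen \cite{GN2} proved the conjecture
and deduced the following theorem in the range $q>\max\{n,p\}$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a normalized convex domain, let $g\in C(\Omega)$ satisfy
$0<\lambda\le g\le\Lambda$, and let $\phi\in C(\overline\Omega)$ be the convex
solution of $\det D^2\phi=g$ in $\Omega$, $\phi=0$ on $\partial\Omega$. Fix
$\Omega'\Subset\Omega$, $p>1$ and $\max\{2,p\}<q<\infty$. Then every
$u\in W^{2,n}_{loc}(\Omega)$ with $\calL_\phi u=f$ a.e.\ in $\Omega$ satisfies
\begin{equation}\label{eq:main}
\|D^2u\|_{L^p(\Omega')}\le
C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^q(\Omega)}\big),
\end{equation}
where $C$ depends only on $p,q,\lambda,\Lambda,n$,
$\dist(\Omega',\partial\Omega)$ and the modulus of continuity of $g$.
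\end{theorem}

The proof in \cite{GN2} takes the second road. Two density lemmas for contact
sets and a covering iteration give a small power decay. An approximation lemma,
which rests on the H\"older estimate of \cite{CG}, leads to three improved
density lemmas, and a second iteration accelerates the decay. The later proofs
that we know of, for the global estimates of Le and Nguyen \cite{LN1} and for
the VMO densities of Tang and Zhang \cite{TZ}, follow this scheme.

Our purpose is to show that the first road is open, and is much shorter. Define
the \emph{relative Hessian}
\[
\calH_\phi v:=(D^2\phi)^{-1/2}\,D^2v\,(D^2\phi)^{-1/2},
\qquad\text{so that}\qquad \calL_\phi v=g\,\trace\calH_\phi v .
\]
If $v$ has compact support, then $\int\det D^2(\phi+\tau v)\,dx$ does not depend
on $\tau$. The vanishing of the coefficient of $\tau^2$ reads
\begin{equation}\label{eq:identity}
\int|\calH_\phi v|^2\,g\,dx=\int(\trace\calH_\phi v)^2\,g\,dx .
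\end{equation}
Thus \eqref{eq:classical} survives however degenerate $\calL_\phi$ may be. With
\eqref{eq:identity} in hand, one compactness argument shows that on a small
section $\calH_\phi v$ is close in $L^2$ to a bounded function, and one Vitali
covering raises the exponent from $2$ to $q$. The same argument proves the
conjecture of \cite{GT}; see Theorem~\ref{thm:near}.

We use no regularity result for the degenerate equation \eqref{eq:LMA}. In
particular, the H\"older, $C^{1,\alpha}$ and small exponent estimates of
\cite{CG,GN1,GT} are not needed, and neither are contact sets or maximal
functions. Besides textbook material on Sobolev spaces and on equations with
smooth coefficients, we quote only facts about $\phi$ itself: the geometry of
sections, compactness of normalized solutions, and the estimates of Pogorelov and
Caffarelli. The proof in \cite{GN2} relies on these as well.

Several ideas are borrowed. Measuring the second derivatives of $u$ against
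$\phi$ goes back to \cite{GT,GN2}, and comparing $\calL_\phi$ with $\calL_w$,
where $\det D^2w=1$, is the key idea of \cite{GN1,GN2}. The strong convergence
of Hessians needed for this comparison is known \cite{GN1,DF}; we include a
proof of a few lines. The covering argument is the method of Caffarelli and
Peral \cite{CP}, in the form without maximal functions due to Acerbi and
Mingione \cite{AM}. Identity \eqref{eq:identity} is an instance of the classical
divergence structure of Hessian minors (see \cite{R}). Our contribution is to
make it the basis of the $W^{2,p}$ theory of \eqref{eq:LMA}. For related work on
first derivatives, see the $W^{1,p}$ estimates with $q>n/2$ in \cite{LN2} and
the recent planar $C^{1,\alpha}$ estimate in \cite{WZ}.

Section~\ref{sec:prelim} states the quoted results and the elementary properties
of $\calH_\phi$. Identity \eqref{eq:identity} is proved in
Section~\ref{sec:L2}, and the $L^p$ estimates in Section~\ref{sec:Lp}.

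\section{Preliminary results}\label{sec:prelim}

We write $|A|$ for the Hilbert--Schmidt norm of a matrix, $a_+=\max\{a,0\}$, and
\[
\Omega(d):=\{x\in\Omega:\dist(x,\partial\Omega)>d\}.
\]

\subsection{Known facts for the Monge--Amp\`ere equation}
Our standing hypothesis is:

\medskip
\noindent$(\mathbf H)$\quad\emph{$\Omega$ is a normalized convex domain,
$\phi\in C(\overline\Omega)$ is convex, $\phi=0$ on $\partial\Omega$, and
$\det D^2\phi=g$ in the Aleksandrov sense, where $0<\lambda\le g\le\Lambda$.}
\medskip

Under $(\mathbf H)$ the function $\phi$ is strictly convex and $C^1$ in $\Omega$
\cite{C2,C4}. Its sections are
\[
S(x,t):=\{y\in\Omega:\phi(y)<\phi(x)+\nabla\phi(x)\cdot(y-x)+t\}.
\]

\begin{lemma}\label{lem:sections}
Assume $(\mathbf H)$. There are $d_0,C_0>0$ and $\theta>1$, depending only on
$n,\lambda,\Lambda$, such that the following hold.
\begin{enumerate}
\item[(i)] $\{\phi<\frac12\min_\Omega\phi\}\subset\Omega(d_0)$.
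\item[(ii)] If $S(x,t)\Subset\Omega$, then
$C_0^{-1}t^{n/2}\le|S(x,t)|\le C_0t^{n/2}$.
\item[(iii)] Given $d,\rho>0$, there is $t_0=t_0(d,\rho,n,\lambda,\Lambda)>0$
with $S(x,t_0)\subset B_\rho(x)$ for all $x\in\Omega(d)$.
\item[(iv)] Let $Z\subset\Omega$ be compact, and for each $x\in Z$ let $t_x>0$
satisfy $S(x,2\theta t_x)\Subset\Omega$. Then there are finitely many
$x_i\in Z$ such that the sections $S(x_i,t_{x_i})$ are disjoint and the sections
$S(x_i,\theta t_{x_i})$ cover $Z$.
\end{enumerate}
\end{lemma}

Part (i) is Aleksandrov's estimate \cite[Theorem~1.4.2 and
Proposition~3.2.3]{G}. For (ii) and (iii) see \cite[Corollary~3.2.4,
Theorems~3.3.8 and~3.3.10]{G}. Part (iv) is Vitali's lemma for sections
\cite[Lemma~2.2]{DFS}.

\begin{theorem}[Caffarelli \cite{C3}; see also {\cite[Section~6.4]{G}}]
\label{thm:caffarelli}
Assume $(\mathbf H)$, and let $1<r<\infty$ and $d>0$.
\begin{enumerate}
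\item[(i)] There are $\epsilon,C>0$, depending only on $n,r,d$, such that
$\|\phi\|_{W^{2,r}(\Omega(d))}\le C$ if $|g-1|\le\epsilon$.
\item[(ii)] If $g\in C(\Omega)$, then $\|\phi\|_{W^{2,r}(\Omega(d))}\le C$,
where $C$ depends only on $n,r,d,\lambda,\Lambda$ and the modulus of continuity
of $g$.
\end{enumerate}
\end{theorem}

The next statement combines the compactness of normalized solutions
\cite[Lemma~5.3.1]{G} with Pogorelov's interior regularity theorem
\cite[Section~3.3]{F}.

\begin{lemma}\label{lem:compact}
Let $(U_k,\phi_k)$ satisfy $(\mathbf H)$ with densities $1\le g_k\le1+1/k$.
Along a subsequence, $U_k\to U$ in the Hausdorff distance and $\phi_k\to w$
locally uniformly in $U$, where $(U,w)$ satisfies $(\mathbf H)$ with density
$1$. The function $w$ is smooth in $U$, and
$|(D^2w)^{-1}|+|D^2w|+|D^3w|\le C(n,d)$ in $U(d)$ for every $d>0$.
\end{lemma}

By Aleksandrov's theorem, at almost every $x$ the function $\phi$ has a second
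order Taylor expansion, whose Hessian satisfies $\det D^2\phi(x)=g(x)>0$ (see
\cite[Section~2]{TW}). At such a point
$B_{c\sqrt t}(x)\subset S(x,t)\subset B_{C\sqrt t}(x)$ for small $t$, with
$c,C>0$ depending on $x$. Lebesgue's differentiation theorem therefore gives,
for each $\psi\in L^1(\Omega)$,
\begin{equation}\label{eq:lebesgue}
\lim_{t\to0}\fint_{S(x,t)}\psi=\psi(x)\qquad\text{for a.e. }x\in\Omega .
\end{equation}

\subsection{The relative Hessian}
Since $(D^2\phi)^{-1}=\Phi/g$, we have almost everywhere
\begin{equation}\label{eq:pointwise}
|D^2v|\le|D^2\phi|\,|\calH_\phi v|,\qquad
|\calH_\phi v|\le\lambda^{-1}|\Phi|\,|D^2v|,\qquad
|\Phi|\le C(n)|D^2\phi|^{n-1}.
\end{equation}
The matrix $\calH_\phi v$ is symmetric, and its eigenvalues are the roots $\mu$
of $\det(D^2v-\mu D^2\phi)=0$. Hence $|\calH_\phi v|$ and $\trace\calH_\phi v$
are unchanged, at corresponding points, if we compose $\phi$ and $v$ with the
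same invertible affine map, multiply them by the same positive constant, or add
affine functions to them.

\section{$L^2$ estimates for second derivatives}\label{sec:L2}

\begin{lemma}\label{lem:L2}
Assume $(\mathbf H)$. Let $v\in W^{2,n}(\Omega)$ have compact support in an open
set $O\subset\Omega$ for which $\phi\in W^{2,n}(O)$. If
$\calL_\phi v\in L^2(\Omega)$, then \eqref{eq:identity} holds. In particular,
\[
\|\calH_\phi v\|_{L^2(\Omega)}\le\lambda^{-1}\|\calL_\phi v\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:null}
\int_O\big[\det(D^2\phi+\tau D^2v)-\det D^2\phi\big]\,dx=0
\qquad\text{for all }\tau\in\R.
\end{equation}
For smooth $\phi$ and $v$, the $\tau$-derivative of the integral is
$\int_O\trace\big(\cof D^2(\phi+\tau v)\,D^2v\big)\,dx$. This vanishes after an
integration by parts, because the cofactor matrix of a Hessian is divergence
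free. The general case follows by mollifying $\phi$ and $v$ near $\supp v$,
since the determinant is continuous from $L^n$ to $L^1$.

The integrand in \eqref{eq:null} is a polynomial in $\tau$ with coefficients in
$L^1(O)$, so each coefficient has integral zero. The integrand equals
$g\,[\det(I+\tau\calH_\phi v)-1]$, and the coefficient of $\tau^2$ is
$\frac12g\,[(\trace\calH_\phi v)^2-|\calH_\phi v|^2]$.
\end{proof}

\section{$L^p$ estimates for second derivatives}\label{sec:Lp}

We begin with an estimate on a single section. The essential point is that the
constant $K$ does not depend on $\eta$.

\begin{lemma}\label{lem:excess}
There is $K=K(n)\ge1$, and for each $\eta>0$ there is
$\delta=\delta(n,\eta)\in(0,1]$, with the following property. Assume
$(\mathbf H)$, and let $S(x,2t)\Subset\Omega$ be a section on which
$\sup g\le(1+\delta)\inf g$. If $v\in W^{2,n}_{loc}(\Omega)$ and $\beta>0$
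satisfy
\[
\fint_{S(x,2t)}\big(|\calH_\phi v|+\delta^{-1}|\trace\calH_\phi v|\big)^2
\le\beta^2,
\]
then
\[
\int_{S(x,t)}\big(|\calH_\phi v|-K\beta\big)_+^2\le\eta\,\beta^2\,|S(x,2t)| .
\]
\end{lemma}

\begin{proof}
Let $K$ be the dimensional constant in \eqref{eq:K} below, and suppose that for
some $\eta>0$ the statement fails with $\delta=1/k$ for every $k$. In each
counterexample, divide $v$ by $\beta$, subtract from $\phi$ the affine function
that defines $S(x,2t)$, and map this section affinely onto a normalized domain
by John's lemma. Then multiply both functions by the constant that makes the
infimum of the density equal to $1$. We obtain pairs $(U_k,\phi_k)$ satisfying
$(\mathbf H)$ with $1\le g_k\le1+1/k$, and functions $v_k\in W^{2,n}(U_k)$ with
\begin{equation}\label{eq:bounds}
\|\calH_{\phi_k}v_k\|_{L^2(U_k)}\le C(n),\qquad
\|\calL_{\phi_k}v_k\|_{L^2(U_k)}\le C(n)/k,
\end{equation}
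while
\begin{equation}\label{eq:contra}
\int_{U_k'}\big(|\calH_{\phi_k}v_k|-K\big)_+^2>\eta\,|B_1|,
\qquad\text{where } U_k':=\{\phi_k<\tfrac12\min\phi_k\}.
\end{equation}
We pass to subsequences without relabeling. Let $(U,w)$ be the limit given by
Lemma~\ref{lem:compact}, and let $\Phi_k$ and $\calW$ be the cofactor matrices
of $D^2\phi_k$ and $D^2w$. By Lemma~\ref{lem:sections}(i),
$U_k'\subset U_k(3d)$ for some $d=d(n)\le1/2$. Put $V:=U(d)$ and $V':=U(2d)$.
Then $V$ is convex, $B_{1/2}(0)\subset V\subset B_n(0)$, and for large $k$ we
have $U_k'\subset V'$ and $V\subset U_k(d/2)$.

\smallskip
\noindent\textbf{Step 1: the coefficients converge.}
By Theorem~\ref{thm:caffarelli}(i), for each $1<r<\infty$,
\begin{equation}\label{eq:Lr}
\|D^2\phi_k\|_{L^r(V)}\le C(n,r)\qquad\text{for all large }k.
\end{equation}
Hence $D^2\phi_k\rightharpoonup D^2w$ weakly in $L^2(V)$. So the positive
definite matrices $A_k:=\calH_w\phi_k$ converge weakly to $I$, and
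$\det A_k=g_k\to1$ uniformly. It follows that
\[
\int_V\big(\trace A_k-n-\log\det A_k\big)\,dx\to0 .
\]
The integrand is the sum of $a-1-\log a$ over the eigenvalues $a$ of $A_k$. This
function of $a$ is nonnegative and tends to zero only if $a\to1$. Thus, along a
subsequence, $A_k\to I$ and $D^2\phi_k\to D^2w$ almost everywhere in $V$. On a
set of finite measure, a sequence that converges almost everywhere and is
bounded in $L^{2r}$ converges in $L^r$. So \eqref{eq:pointwise} and
\eqref{eq:Lr} give
\begin{equation}\label{eq:coeff}
\Phi_k\to\calW\quad\text{and}\quad(D^2\phi_k)^{-1/2}\to(D^2w)^{-1/2}
\qquad\text{in }L^r(V)\text{ for every }r<\infty .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the functions $v_k$ have a smooth limit.}
Let $s:=\frac{2n}{n+1}$, so that $\frac1s=\frac12+\frac1{2n}$. By
\eqref{eq:pointwise}, \eqref{eq:bounds} and \eqref{eq:Lr} with $r=2n$, we have
$\|D^2v_k\|_{L^s(V)}\le C(n)$ for large $k$. After subtracting affine functions,
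Poincar\'e's inequality gives $\|v_k\|_{W^{2,s}(V)}\le C(n)$. The Sobolev
exponent of $s$ is $\frac{2n}{n-1}$, which exceeds $m:=2+\frac1n$. By Rellich's
theorem we may therefore assume
\begin{equation}\label{eq:vk}
v_k\rightharpoonup h\ \text{ in }W^{2,s}(V),\qquad
v_k\to h\ \text{ in }W^{1,m}(V),\qquad \|h\|_{W^{2,s}(V)}\le C(n).
\end{equation}
By \eqref{eq:coeff}, $\calL_{\phi_k}v_k\rightharpoonup\calL_wh$ in $L^1(V)$, so
\eqref{eq:bounds} shows that $\calL_wh=0$ in $V$. By Lemma~\ref{lem:compact},
the coefficients of $\calL_w$ are smooth, and their ellipticity constants and
$C^1$ norm in $V$ are controlled by $n$. Classical interior regularity
\cite[Theorems~9.19, 9.20 and~6.2]{GiT} shows that $h\in C^\infty(V)$ and
\begin{equation}\label{eq:K}
|\calH_wh|\le K\quad\text{in }V',
\end{equation}
with $K\ge1$ depending only on $n$.

\smallskip
\noindent\textbf{Step 3: the relative Hessians converge strongly.}
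Take $\zeta\in C_c^\infty(V)$ with $\zeta=1$ in $V'$, and let $z_k:=v_k-h$. Then
\[
\calL_{\phi_k}(\zeta z_k)=\zeta\,\calL_{\phi_k}v_k
-\zeta\trace\big((\Phi_k-\calW)D^2h\big)
+2\,\Phi_k\nabla\zeta\cdot\nabla z_k+z_k\trace(\Phi_kD^2\zeta).
\]
Each term tends to zero in $L^2$: the first by \eqref{eq:bounds}, the second by
\eqref{eq:coeff}, and the last two by \eqref{eq:coeff}, \eqref{eq:vk} and
H\"older's inequality, since $m>2$. Lemma~\ref{lem:L2}, applied to $\zeta z_k$,
gives $\calH_{\phi_k}z_k\to0$ in $L^2(V')$. Also
$\calH_{\phi_k}h\to\calH_wh$ in $L^2(V')$ by \eqref{eq:coeff}. Hence
$\calH_{\phi_k}v_k\to\calH_wh$ in $L^2(V')$. In view of \eqref{eq:K} and
$U_k'\subset V'$, this contradicts \eqref{eq:contra}.
\end{proof}

\subsection{Estimates for the relative Hessian}
We now extend Lemma~\ref{lem:L2} to exponents larger than two.

\begin{proposition}\label{prop:Lq}
For $2<q<\infty$ there is $\delta=\delta(q,n,\lambda,\Lambda)\in(0,1]$ with the
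following property. Assume $(\mathbf H)$. Let $v\in W^{2,n}(\Omega)$ have
compact support $E\subset\Omega$, and let $\phi$ be of class $W^{2,n}$ in a
neighborhood of $E$. Suppose that, for some $t_0>0$,
\begin{equation}\label{eq:osc}
S(x,t_0)\Subset\Omega\quad\text{and}\quad
\sup_{S(x,t_0)}g\le(1+\delta)\inf_{S(x,t_0)}g\qquad\text{for all }x\in E .
\end{equation}
Then $\|\calH_\phi v\|_{L^q(\Omega)}\le C\|\calL_\phi v\|_{L^q(\Omega)}$, where
$C$ depends only on $q,n,\lambda,\Lambda$ and $t_0$.
\end{proposition}

\begin{proof}
Let $\eta=\eta(q,n,\lambda,\Lambda)>0$ be the number fixed in \eqref{eq:eta}
below, and take $K$ and $\delta$ from Lemma~\ref{lem:excess}. Set
\[
H:=|\calH_\phi v|,\qquad F:=\delta^{-1}|\trace\calH_\phi v|,\qquad G:=H+F .
\]
We may assume $F\in L^q(\Omega)$. By Lemma~\ref{lem:L2},
$\|G\|_{L^2}\le C\|F\|_{L^q}$. So by Lemma~\ref{lem:sections}(ii) there is a
number $\beta_0=C\|F\|_{L^q}$ such that
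\[
\fint_{S(x,t)}G^2\le\beta_0^2\qquad
\text{for }x\in E\text{ and }\frac{t_0}{2\theta}\le t\le t_0 .
\]

Fix $\beta>\beta_0$. Let $Z\subset E$ be a compact set at each point of which
$H>\beta$ and \eqref{eq:lebesgue} holds for $\psi=G^2$. For $x\in Z$ define
\[
t_x:=\sup\Big\{t\in(0,t_0]:\fint_{S(x,t)}G^2>\beta^2\Big\}.
\]
Then $0<t_x\le t_0/(2\theta)$. Since $S(x,t)$ increases to $S(x,t_x)$ as
$t\uparrow t_x$, we have
\begin{equation}\label{eq:stop}
\fint_{S(x,t_x)}G^2\ge\beta^2\ge\fint_{S(x,2\theta t_x)}G^2 .
\end{equation}
Choose points $x_i$ by Lemma~\ref{lem:sections}(iv), and write $t_i:=t_{x_i}$
and $S_i:=S(x_i,t_i)$. The second inequality in \eqref{eq:stop} allows us to
apply Lemma~\ref{lem:excess} with $t=\theta t_i$. Together with
Lemma~\ref{lem:sections}(ii), this gives
\[
\int_Z(H-K\beta)_+^2\le\eta\,\beta^2\sum_i|S(x_i,2\theta t_i)|
\le C_0^2(2\theta)^{n/2}\,\eta\sum_i\beta^2|S_i| .
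\]
On the other hand, $G\le\frac\beta2+(H-\frac\beta4)_++(F-\frac\beta4)_+$. So the
first inequality in \eqref{eq:stop} and the triangle inequality in $L^2(S_i)$
yield
\[
\beta^2|S_i|\le8\int_{S_i}
\Big[\big(H-\tfrac\beta4\big)_+^2+\big(F-\tfrac\beta4\big)_+^2\Big].
\]
The $S_i$ are disjoint, and the sets $Z$ exhaust $\{H>\beta\}$ up to a null set.
As $K\ge1$, we conclude, with $C_1:=8C_0^2(2\theta)^{n/2}$, that
\begin{equation}\label{eq:level}
\int_\Omega(H-K\beta)_+^2\le C_1\eta\int_\Omega
\Big[\big(H-\tfrac\beta4\big)_+^2+\big(F-\tfrac\beta4\big)_+^2\Big]
\qquad\text{for all }\beta>\beta_0 .
\end{equation}
Neither $C_1$ nor $K$ depends on $\eta$, so we may define $\eta$ by
\begin{equation}\label{eq:eta}
C_1\eta\,(4K)^{q-2}=\tfrac12 .
\end{equation}

Because $q>2$, we have $\int_0^\infty\beta^{q-3}(a-\beta)_+^2\,d\beta=c_qa^q$
for $a\ge0$, with $0<c_q<\infty$. Hence
\[
J(R):=\int_0^R\beta^{q-3}\int_\Omega(H-\beta)_+^2\,dx\,d\beta
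\]
increases to $c_q\|H\|_{L^q}^q$ as $R\to\infty$. Moreover $J(R)$ is finite for
each $R$, since $H\in L^2$. Multiply \eqref{eq:level} by $K^{q-2}\beta^{q-3}$
and integrate over $(\beta_0,R)$. For $\beta\le\beta_0$, bound the left side of
\eqref{eq:level} by $\|H\|_{L^2}^2$ instead. Using \eqref{eq:eta}, we get
\[
J(KR)\le\frac{(K\beta_0)^{q-2}}{q-2}\,\|H\|_{L^2}^2
+\frac12J(R/4)+\frac{c_q}2\|F\|_{L^q}^q
\le\frac12J(KR)+C\|F\|_{L^q}^q .
\]
Absorbing $\frac12J(KR)$ and letting $R\to\infty$ gives
$\|H\|_{L^q}\le C\|F\|_{L^q}\le C\|\calL_\phi v\|_{L^q}$.
\end{proof}

\subsection{$W^{2,p}$ estimates}
It remains to cut off the solution. The argument proves at the same time the
conjecture of \cite{GT}, in which $g$ need not be continuous. For
$q>\max\{n,p\}$ the next statement is \cite[Theorem~4.6]{GN2}.

\begin{theorem}\label{thm:near}
Assume $(\mathbf H)$, and let $\Omega'\Subset\Omega$, $p>1$ and
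$\max\{2,p\}<q<\infty$. There are $\epsilon,C>0$, depending only on $p,q,n$ and
$\dist(\Omega',\partial\Omega)$, such that if $|g-1|\le\epsilon$ in $\Omega$,
then \eqref{eq:main} holds for every $u\in W^{2,n}_{loc}(\Omega)$ with
$\calL_\phi u=f$ a.e.\ in $\Omega$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:near} and~\ref{thm:main}]
Below, $C$ has the dependence stated in the theorem being proved, and for
Theorem~\ref{thm:near} we take $\lambda=1/2$ and $\Lambda=3/2$. We may assume
that $N:=\|u\|_{L^\infty(\Omega)}+\|f\|_{L^q(\Omega)}$ is finite. Increasing $p$
if necessary, we may also assume $p<q<2p$.

Let $d:=\frac12\dist(\Omega',\partial\Omega)$ and
$r:=\max\big\{n,\frac{pq}{q-p},(n-1)\frac{2pq}{2p-q}\big\}$. By
Theorem~\ref{thm:caffarelli}, with $\epsilon$ small in the case of
Theorem~\ref{thm:near},
\begin{equation}\label{eq:phi}
\|\phi\|_{W^{2,r}(\Omega(d))}\le C .
\end{equation}
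Let $\delta$ be given by Proposition~\ref{prop:Lq}. Choose $0<\rho\le d/2$ so
that the oscillation of $g$ on $B_\rho(x)$ is at most $\lambda\delta$ for every
$x\in\Omega(d)$. In Theorem~\ref{thm:main} the modulus of continuity of $g$
provides such a $\rho$. In Theorem~\ref{thm:near} we take $\rho=d/2$ and
$\epsilon\le\delta/4$. Lemma~\ref{lem:sections}(iii) then gives $t_0\ge1/C$ for
which \eqref{eq:osc} holds at every $x\in\Omega(d)$.

Take $\zeta\in C_c^\infty(\Omega(d))$ with $0\le\zeta\le1$, $\zeta=1$ in
$\Omega'$ and $\|\zeta\|_{C^2}\le C$, and set
\[
v:=\zeta^2u,\qquad X:=\|\zeta\nabla u\|_{L^{2p}(\Omega)} .
\]
Since $u\in W^{2,n}_{loc}$, the gradient $\nabla u$ is locally integrable to
every finite power, so $X<\infty$. We have
\begin{equation}\label{eq:commutator}
|D^2v-\zeta^2D^2u|\le C\big(\zeta|\nabla u|+|u|\big),
\end{equation}
and hence $|\calL_\phi v|\le|f|+C|\Phi|(\zeta|\nabla u|+|u|)$. By
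\eqref{eq:pointwise} and \eqref{eq:phi}, $\Phi$ is bounded in
$L^{2pq/(2p-q)}(\Omega(d))$, so H\"older's inequality gives
$\|\calL_\phi v\|_{L^q}\le C(N+X)$. Proposition~\ref{prop:Lq} now yields
\[
\|D^2v\|_{L^p}\le
\|D^2\phi\|_{L^{pq/(q-p)}(\Omega(d))}\,\|\calH_\phi v\|_{L^q}\le C(N+X),
\]
and therefore, by \eqref{eq:commutator},
\begin{equation}\label{eq:almost}
\|\zeta^2D^2u\|_{L^p(\Omega)}\le C(N+X).
\end{equation}

Finally we bound $X$. The vector field $\zeta^{2p}|\nabla u|^{2p-2}\nabla u$ has
compact support and belongs to $W^{1,\sigma}$ for every $1<\sigma<n$. So we may
integrate by parts, and then use H\"older's inequality and \eqref{eq:almost}:
\begin{align*}
X^{2p}&=-\int_\Omega u\,\Div\big(\zeta^{2p}|\nabla u|^{2p-2}\nabla u\big)\,dx\\
&\le CN\int_\Omega\big(\zeta|\nabla u|\big)^{2p-2}
\big(\zeta^2|D^2u|+\zeta|\nabla u|\big)\,dx
\le CN\,X^{2p-2}(N+X).
\end{align*}
Thus $X^2\le CN(N+X)$, which implies $X\le CN$. Inserting this in
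\eqref{eq:almost} gives \eqref{eq:main}.
\end{proof}

\end{document}
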